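\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tx}{\tilde x}
\newcommand{\hr}{\hat\rho}

\begin{document}
\title{The exact iteration-complexity of FISTA for solving\\ smooth nonconvex composite optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case behavior of unmodified FISTA on problems $\min f+h$, where $f$ is $m$-weakly convex with an $M$-Lipschitz gradient and $h$ is closed and convex. Consider any nondecreasing momentum sequence, with limit $\beta$. If $\beta\le\sqrt{M/(M+m)}$, the number of iterations needed to find a $\hr$-approximate stationary point from an initial gap $\Delta$ is, for small $\hr$ and up to universal constants,
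\[
\min\left\{M,\ M(1-\beta)+\frac{m}{(1-\beta)^2}\right\}\frac{\Delta}{\hr^2}.
\]
For every larger $\beta$, the method can cycle forever through nonstationary points. Thus momentum alone accelerates nonconvex optimization, and the best order it attains is exactly $M^{2/3}m^{1/3}\Delta/\hr^2$. The original FISTA fails on a concave quadratic plus a polyhedral function in $\R^3$. Backtracking, the monotone version and the two standard adaptive restart rules do not repair it. Finally, when stationarity is measured by the Moreau envelope, FISTA with the constant momentum $1-\sqrt{m/M}$ is an optimal method, with both exact and stochastic gradients.
\end{abstract}

\section{Introduction}

FISTA \cite{BT09} is the composite form of Nesterov's accelerated gradient method \cite{Nes83}. Each iteration extrapolates from the last two iterates and then takes one composite gradient step. The method was designed for convex programs, but it is routinely applied to nonconvex ones.

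This paper concerns the smooth nonconvex composite optimization (SNCO) problem
\begin{equation}\label{eq:prob}
\phi_*:=\inf\{\phi(z):=f(z)+h(z): z\in\R^n\},
\end{equation}
where $h$ is proper, closed and convex, and $f$ satisfies
\begin{equation}\label{eq:curv}
\|\nabla f(z')-\nabla f(z)\|\le M\|z'-z\|,\qquad
f(z')-f(z)-\inner{\nabla f(z)}{z'-z}\ge-\frac m2\|z'-z\|^2
\end{equation}
for all $z,z'$ and some $0<m\le M$. As in \cite{LMS}, we call $(M,m)$ a curvature pair, and we call $(\hat y,\hat v)$ a $\hr$-approximate solution if $\hat v\in\nabla f(\hat y)+\partial h(\hat y)$ and $\|\hat v\|\le\hr$. Let $\Delta$ bound the initial gap $\phi(y_0)-\phi_*$. The composite gradient method finds such a pair in $\mathcal O(M\Delta/\hr^2)$ iterations, while the optimal order for first-order methods is $\sqrt{Mm}\,\Delta/\hr^2$.

Liang, Monteiro and Sim \cite{LMS} extended FISTA to \eqref{eq:prob} by adding correction terms that depend on $m$. When $\dom h$ has finite diameter $D_h$, the dominant term of their complexity bound is $MmD_h^2/\hr^2$. This leaves two basic questions about FISTA itself. Does it converge on \eqref{eq:prob}? Does its momentum give any provable gain over the composite gradient method? We answer both for every nondecreasing momentum sequence $\{\beta_k\}$. The answer depends only on the limit $\beta$ of the sequence, through
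\begin{equation}\label{eq:Lambda}
\beta_*:=\sqrt{\frac{M}{M+m}},\qquad
\Lambda(\beta):=\min\left\{M,\ M(1-\beta)+\frac m{(1-\beta)^2}\right\}.
\end{equation}

First, if $\beta\le\beta_*$, the worst-case number of iterations is of exact order $\Lambda(\beta)\Delta/\hr^2$ as $\hr\to0$ (Theorem~\ref{thm:main}). The upper bound is explicit and does not need a bounded domain. Capping the usual momentum at $1-(m/M)^{1/3}$ gives the order
\begin{equation}\label{eq:third}
\frac{M^{2/3}m^{1/3}\Delta}{\hr^2},
\end{equation}
and no nondecreasing momentum sequence does better. So momentum alone gains exactly the factor $(M/m)^{1/3}$ over the composite gradient method, out of a possible $(M/m)^{1/2}$.

Second, if $\beta>\beta_*$, there is an instance in $\R^3$ with bounded domain on which FISTA cycles through nonstationary points. The cycle persists under small changes of the initial point and small gradient errors. This applies to the original method, for which $\beta=1$, however small $m>0$ is. In that case $f$ can be taken to be a concave quadratic. One more variable defeats backtracking, monotone FISTA \cite{BT09b} and both restart rules of \cite{OC15} (Corollary~\ref{cor:restart}).

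Third, the loss in \eqref{eq:third} disappears if we only ask for a point near an approximate solution, as measured by the gradient of the Moreau envelope. With constant momentum and gradient noise of variance $\sigma^2\ge0$, FISTA finds such a point in
\begin{equation}\label{eq:stoch}
\mathcal O\left(\frac{\sqrt{Mm}\,\Delta}{\hr^2}+\frac{m\Delta\sigma^2}{\hr^4}+1\right)
\end{equation}
iterations (Theorem~\ref{thm:stoch}). Both main terms match known lower bounds. No restart, inner loop or minibatch is used.

{\bf Related works.} The closest earlier result is due to Wen, Chen and Pong \cite{WCP}. They proved that the accumulation points of FISTA are stationary when $\sup_k\beta_k<\beta_*$, using the energy function in Lemma~\ref{lem:energy} below. That argument shows no gain from momentum. Our results show that their threshold is exact and determine the complexity everywhere below it.

Another line of work changes the method. The schemes of \cite{GL16,LMS} keep a single loop but alter the iteration, and that of \cite{LL15} safeguards it with unaccelerated steps. The dependence $\sqrt{Mm}$ is attained, in some cases up to logarithms, by methods that solve a sequence of regularized convex subproblems \cite{CDHS,KMM,Kong,LOZ}. The matching lower bound for linear-span methods is in \cite{ZG}. Recent restart-free accelerated methods \cite{Her,US} assume a Lipschitz Hessian, which we do not. For stochastic problems, the Moreau envelope was used as a stationarity measure in \cite{DD}, and a momentum method was analyzed in this measure, without acceleration, in \cite{MJ}. To our knowledge, neither the failure of FISTA on \eqref{eq:prob} nor an accelerated bound for it on this class was known.

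The proofs draw on several existing ideas. Comparing an iterate with later iterates is a feature of the convex gradient-norm analyses in \cite{KF,LPR}. We build instances from prescribed iterates by convex interpolation, as in \cite{THG}. Cycles on regular polygons, together with the squared distance to a polygon, were used for the heavy-ball method in \cite{GTD}. Revealing one coordinate per iteration is a classical device \cite{Nes04}.

{\bf Organization of the paper.} Subsection~\ref{sec:not} fixes notation. Section~\ref{sec:upper} states FISTA and proves the upper bounds. Section~\ref{sec:lower} constructs the worst-case instances and proves the main theorem. Section~\ref{sec:stoch} treats the Moreau envelope and stochastic gradients. Section~\ref{sec:concl} lists some remaining questions.

\subsection{Basic definitions and notation}\label{sec:not}

The norm $\|\cdot\|$ is Euclidean and $\conv$ denotes the convex hull. We write
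\[
\ell_f(u;x):=f(x)+\inner{\nabla f(x)}{u-x},\qquad \partial\phi(y):=\nabla f(y)+\partial h(y),\qquad L:=M+m.
\]
We use the following standard fact \cite[Theorem 2.1.5]{Nes04}. If $g$ is differentiable on $\R^n$ and both $g$ and $\frac L2\|\cdot\|^2-g$ are convex, then
\begin{equation}\label{eq:coco}
g(y)-\ell_g(y;x)\ge\frac1{2L}\|\nabla g(y)-\nabla g(x)\|^2\qquad\forall x,y\in\R^n.
\end{equation}
Given $\beta\in[0,1)$, we set $\delta:=1-\beta$ and $\pi_i:=\delta\beta^i$ for $i\ge0$. Then
\begin{equation}\label{eq:pi}
\sum_{i\ge0}\pi_i=1,\qquad \sum_{i\ge0}\pi_i(i+1)=\frac1\delta,\qquad
\sum_{i\ge0}\pi_i(i+2)^2=\frac{2+\delta+\delta^2}{\delta^2}\le\frac4{\delta^2}.
\end{equation}

\section{FISTA for solving the SNCO problem}\label{sec:upper}

This section states the method and bounds its iteration-complexity from above. Our standing assumptions are:
\begin{itemize}
\item[(A1)] $h:\R^n\to(-\infty,\infty]$ is proper, closed and convex;
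\item[(A2)] $f$ is differentiable and satisfies \eqref{eq:curv} on $\R^n$, with $0<m\le M$;
\item[(A3)] $\phi_*$ is finite, and the initial point satisfies $\phi(y_0)-\phi_*\le\Delta$ for some $\Delta>0$.
\end{itemize}

\noindent\rule[0.5ex]{\columnwidth}{1pt}

FISTA

\noindent\rule[0.5ex]{\columnwidth}{1pt}
\begin{itemize}
\item[0.] Take $y_0\in\dom h$, momentum parameters $\{\beta_k\}\subset[0,1]$ and a tolerance $\hr>0$. Set $y_{-1}=y_0$ and $k=0$.
\item[1.] Extrapolate:
\begin{equation}\label{eq:tx}
d_k=y_k-y_{k-1},\qquad \tx_k=y_k+\beta_kd_k.
\end{equation}
\item[2.] Take a composite gradient step:
\begin{equation}\label{eq:step}
y_{k+1}=\argmin_u\left\{\ell_f(u;\tx_k)+h(u)+\frac M2\|u-\tx_k\|^2\right\}.
\end{equation}
\item[3.] Form the residual
\begin{equation}\label{eq:v}
v_{k+1}=M(\tx_k-y_{k+1})+\nabla f(y_{k+1})-\nabla f(\tx_k).
\end{equation}
If $\|v_{k+1}\|\le\hr$, return $(y_{k+1},v_{k+1})$. Otherwise increase $k$ by one and repeat from step 1.
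\end{itemize}
\rule[0.5ex]{\columnwidth}{1pt}

Three comments are in order. First, by the optimality condition for \eqref{eq:step}, $y_{k+1}$ is the unique point for which the vector \eqref{eq:v} satisfies
\begin{equation}\label{eq:incl}
v_{k+1}\in\partial\phi(y_{k+1}).
\end{equation}
Second, the original method \cite{BT09} uses $\beta_0=0$ and
\begin{equation}\label{eq:BT}
\beta_k=\frac{t_k-1}{t_{k+1}},\qquad t_1=1,\qquad t_{k+1}=\frac{1+\sqrt{1+4t_k^2}}2\qquad(k\ge1).
\end{equation}
This sequence increases to $1$, and it satisfies $1-\beta_k\le4/(k+2)$ and $t_k\le k$. Third, in the analysis we ignore the stopping test, so that all sequences are infinite.

We start with a one-step inequality that retains the residual.

\begin{lemma}\label{lem:basic}
For every $k\ge0$ and $u\in\dom h$,
\[
\phi(y_{k+1})+\frac{\|v_{k+1}\|^2}{2L}\le\phi(u)+\frac M2\left(\|u-\tx_k\|^2-\|u-y_{k+1}\|^2\right)+\frac m2\|u-\tx_k\|^2.
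\]
\end{lemma}

\begin{proof}
By (A2), inequality \eqref{eq:coco} applies to $g=\frac M2\|\cdot\|^2-f$. Since $\nabla g(\tx_k)-\nabla g(y_{k+1})=v_{k+1}$, it gives
\[
\phi(y_{k+1})+\frac{\|v_{k+1}\|^2}{2L}\le\ell_f(y_{k+1};\tx_k)+h(y_{k+1})+\frac M2\|y_{k+1}-\tx_k\|^2.
\]
The objective in \eqref{eq:step} is $M$-strongly convex, so the right side is at most
\[
\ell_f(u;\tx_k)+h(u)+\frac M2\|u-\tx_k\|^2-\frac M2\|u-y_{k+1}\|^2.
\]
Finally, $\ell_f(u;\tx_k)\le f(u)+\frac m2\|u-\tx_k\|^2$ by \eqref{eq:curv}.
\end{proof}

In the rest of this section, $\beta\in[0,1)$ is a scalar with $\beta_k\le\beta$ for all $k$.

\begin{lemma}\label{lem:energy}
The energy $E_k:=\phi(y_k)+\frac M2\|d_k\|^2$ satisfies
\begin{equation}\label{eq:energy}
E_{k+1}+\frac{\|v_{k+1}\|^2}{2L}\le E_k-\frac{M-L\beta^2}2\|d_k\|^2\qquad\forall k\ge0.
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] if $\beta\le\beta_*$, then $\phi(y_k)\le\phi_*+\Delta$ for all $k$, and $\sum_{k\ge1}\|v_k\|^2\le4M\Delta$;
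\item[(b)] if $m\le M\delta$, then $M-L\beta^2\ge M\delta$. In this case $\beta\le\beta_*$, the sequence $\{\phi(y_k)\}$ converges, and
\begin{equation}\label{eq:S}
S:=\sum_{k\ge0}\|d_k\|^2\le\frac{2\Delta}{M\delta}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:energy} follows from Lemma~\ref{lem:basic} with $u=y_k$. Summing it gives (a), since $E_0=\phi(y_0)$, $E_k\ge\phi_*$ and $L\le2M$. For (b), write $M-L\beta^2=M\delta+\beta(M\delta-m\beta)\ge M\delta$. Summing \eqref{eq:energy} then gives \eqref{eq:S}. As $E_k$ converges and $d_k\to0$, so does $\phi(y_k)$.
\end{proof}

The energy alone gives only the rate of the composite gradient method. The gain from momentum comes from the next recursion, which holds for an arbitrary reference point.

\begin{lemma}\label{lem:key}
For $p\in\dom h$, define
\[
\Psi_k(p):=\phi(y_k)-\phi(p)+\frac{M\beta}2\|d_k\|^2-M\delta\inner{p-y_k}{d_k}.
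\]
Then, for every $k\ge0$,
\begin{align}
\Psi_{k+1}(p)+\frac{\|v_{k+1}\|^2}{2L}\le{}&\beta\Psi_k(p)+\frac{M\delta}2\|d_{k+1}\|^2+\frac m2\left(\|d_k\|^2+\delta\|p-\tx_k\|^2\right)\nonumber\\
&+M\delta(\beta-\beta_k)\inner{p-y_k}{d_k}.\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
Add $\beta$ times Lemma~\ref{lem:basic} with $u=y_k$ to $\delta$ times Lemma~\ref{lem:basic} with $u=p$. The terms with coefficient $m/2$ sum to at most $\frac m2(\|d_k\|^2+\delta\|p-\tx_k\|^2)$. The expression $\|u-\tx_k\|^2-\|u-y_{k+1}\|^2$ is affine in $u$, so the weighted sum of its two values is its value at $u=y_k+\delta(p-y_k)$. This value is
\begin{align*}
&\|\delta(p-y_k)-\beta_kd_k\|^2-\|\delta(p-y_k)-d_{k+1}\|^2\\
&\qquad=\beta_k^2\|d_k\|^2-2\delta\beta_k\inner{p-y_k}{d_k}-(1-2\delta)\|d_{k+1}\|^2+2\delta\inner{p-y_{k+1}}{d_{k+1}}.
\end{align*}
Using $\beta_k\le\beta$ and $1-2\delta=\beta-\delta$, and rearranging, we obtain \eqref{eq:key}.
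\end{proof}

We now average the reference point over the future iterates with geometric weights. The function values then telescope, and the term of order $M\delta$ cancels down to order $M\delta^2$.

\begin{proposition}\label{prop:rate}
Assume that $m\le M\delta$ and that $\beta_k\ge\beta-\delta^2$ for all $k\ge k_0$. Then, for every integer $K\ge1$,
\[
\min_{1\le k\le k_0+2K}\|v_k\|^2\le20\left(M\delta+\frac m{\delta^2}\right)\frac\Delta K+\frac{16M\Delta}{\delta K^2}.
\]
\end{proposition}

\begin{proof}
Define
\[
s_k:=\sum_{i\ge0}\pi_i(y_{k+1+i}-y_k),\qquad \mathcal E_k:=\beta\sum_{i\ge0}\pi_i\Psi_k(y_{k+1+i}).
\]
These series converge, because $\{d_k\}$ and $\{\phi(y_k)\}$ are bounded by Lemma~\ref{lem:energy}. We have
\[
\|y_{k+1+i}-y_k\|\le\sum_{l=k+1}^{k+1+i}\|d_l\|,\qquad \|y_{k+1+i}-\tx_k\|\le\sum_{l=k}^{k+1+i}\|d_l\|.
\]
Hence the triangle inequality in $\ell^2$ and \eqref{eq:pi} give
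\begin{equation}\label{eq:l2}
\sum_{k\ge0}\|s_k\|^2\le\frac S{\delta^2},\qquad
\sum_{k\ge0}\sum_{i\ge0}\pi_i\|y_{k+1+i}-\tx_k\|^2\le\frac{4S}{\delta^2}.
\end{equation}
In particular, $\sum_k|\inner{s_k}{d_k}|\le S/\delta$. Moreover,
\begin{equation}\label{eq:calE}
\mathcal E_k=\beta\Big[\sum_{i\ge0}\pi_i\big(\phi(y_k)-\phi(y_{k+1+i})\big)+\frac{M\beta}2\|d_k\|^2-M\delta\inner{s_k}{d_k}\Big],
\end{equation}
so $\mathcal E_k\to0$ by Lemma~\ref{lem:energy}(b).

Multiply \eqref{eq:key} with $p=y_{k+1+i}$ by $\pi_i$ and sum over $i$. Since $\pi_{i+1}=\beta\pi_i$,
\[
\sum_{i\ge0}\pi_i\Psi_{k+1}(y_{k+1+i})=\delta\Psi_{k+1}(y_{k+1})+\mathcal E_{k+1}=\frac{M\beta\delta}2\|d_{k+1}\|^2+\mathcal E_{k+1}.
\]
Thus, for $k\ge k_0$,
\begin{align*}
\frac{\|v_{k+1}\|^2}{2L}\le{}&\mathcal E_k-\mathcal E_{k+1}+\frac{M\delta^2}2\|d_{k+1}\|^2+M\delta^3|\inner{s_k}{d_k}|\\
&+\frac m2\Big(\|d_k\|^2+\delta\sum_{i\ge0}\pi_i\|y_{k+1+i}-\tx_k\|^2\Big).
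\end{align*}
Summing over $k\ge j$, where $j\ge k_0$, and using \eqref{eq:l2} and \eqref{eq:S}, we get
\begin{equation}\label{eq:tail}
\sum_{k>j}\frac{\|v_k\|^2}{2L}\le\mathcal E_j+\left(\frac{3M\delta^2}2+\frac{5m}{2\delta}\right)S
\le\mathcal E_j+\left(3\delta+\frac{5m}{M\delta^2}\right)\Delta.
\end{equation}

It remains to choose $j$. All values $\phi(y_k)$ lie in $[\phi_*,\phi_*+\Delta]$, so
\[
\sum_{j=k_0}^{k_0+K-1}\big(\phi(y_j)-\phi(y_{j+1+i})\big)=\sum_{l=0}^{i}\big(\phi(y_{k_0+l})-\phi(y_{k_0+K+l})\big)\le(i+1)\Delta.
\]
By \eqref{eq:calE}, \eqref{eq:pi} and \eqref{eq:S},
\[
\sum_{j=k_0}^{k_0+K-1}\mathcal E_j\le\frac\Delta\delta+\frac32MS\le\frac{4\Delta}\delta.
\]
So some $j$ in this range has $\mathcal E_j\le4\Delta/(\delta K)$. For this $j$, keep only the terms $j<k\le j+K$ in \eqref{eq:tail} and use $L\le2M$.
\end{proof}

The following theorem collects the upper bounds.

\begin{theorem}\label{thm:upper}
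Assume that $\beta_k\le\beta<1$ for all $k$.
\begin{itemize}
\item[(a)] If $\beta\le\beta_*$, FISTA returns a $\hr$-approximate solution within $\lceil4M\Delta/\hr^2\rceil$ iterations.
\item[(b)] If $m\le M\delta$ and $\beta_k\ge\beta-\delta^2$ for all $k\ge k_0$, it does so within
\[
40\left(M\delta+\frac m{\delta^2}\right)\frac\Delta{\hr^2}+\frac8{\hr}\sqrt{\frac{M\Delta}\delta}+k_0+2
\]
iterations.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:incl} and Lemma~\ref{lem:energy}(a). For (b), apply Proposition~\ref{prop:rate} and note that $a/K+b/K^2\le\hr^2$ whenever $K\ge a/\hr^2+\sqrt b/\hr$.
\end{proof}

For example, cap the sequence \eqref{eq:BT} at $1-\delta$ with $\delta=(m/M)^{1/3}$. Then (b) applies with $k_0=\lceil4/\delta\rceil$, and its dominant term is $80M^{2/3}m^{1/3}\Delta/\hr^2$.

\section{Worst-case instances for FISTA}\label{sec:lower}

This section shows that both the threshold and the rate in Theorem~\ref{thm:upper} are sharp. Fix $M$, $m$, $\Delta$ and $\{\beta_k\}$. Let $\mathcal N(\hr)$ be the supremum, over all $n$ and all instances satisfying (A1)--(A3), of
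\[
\inf\{k\ge1:\dist(0,\partial\phi(y_k))\le\hr\}.
\]
By \eqref{eq:incl}, FISTA cannot stop before this index. Lower bounds on $\mathcal N(\hr)$ also cover every other choice of residual at $y_k$.

We prescribe the iterates and then construct $h$. The first lemma shows that, at the price of one extra variable, the necessary convexity inequalities may be ignored during any fixed initial phase.

\begin{lemma}\label{lem:real}
Let $f_0$ satisfy (A2), and let $1\le k_0<K$ be integers. Let $y_0,\dots,y_K\in\R^n$ and $h_0,\dots,h_K\in\R$ be given, with $h_j=h_k$ whenever $y_j=y_k$. Define $\tx_k$ and $v_k$ by \eqref{eq:tx} and \eqref{eq:v} with $f=f_0$ and $y_{-1}=y_0$. For $1\le k\le K$ and $0\le j\le K$, set
\[
u_k:=v_k-\nabla f_0(y_k),\qquad D_{kj}:=h_j-h_k-\inner{u_k}{y_j-y_k}.
\]
Assume that $D_{kj}\ge-\Gamma$ if $k\le k_0$, and that $D_{kj}>0$ if $k>k_0$ and $y_j\ne y_k$. Then there are scalars $A>0$ and
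\[
\zeta_0>\zeta_1>\dots>\zeta_{k_0+1}=0=\zeta_{k_0+2}=\cdots,
\]
depending only on $m,\Gamma,\beta_0,\dots,\beta_{k_0}$, and a finite polyhedral convex function $h$ on $\R^{n+1}$, with the following properties. Here $f(y,\zeta):=f_0(y)-\frac m2\zeta^2$ and $Y_k:=(y_k,\zeta_k)$.
\begin{itemize}
\item[(a)] FISTA started at $Y_0$ generates $Y_1,\dots,Y_K$. Its residuals are $(v_k,\gamma_k)$, where $\gamma_k=LA$ for $k\le k_0+1$ and $\gamma_k=0$ for $k\ge k_0+3$.
\item[(b)] $\phi(Y_k)\le f_0(y_k)+h_k+LA\zeta_k$, with equality for $k\ge1$.
\item[(c)] For $k\ge1$, $\partial\phi(Y_k)=\conv\{(v_l,\gamma_l):1\le l\le K,\ Y_l=Y_k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A>0$ with $mA^2>2\Gamma$. Put $\zeta_{-1}=\zeta_0$ and $\tilde\zeta_k=\zeta_k+\beta_k(\zeta_k-\zeta_{k-1})$, and let $\zeta_{k+1}=\tilde\zeta_k-A$ for $0\le k\le k_0$. This recursion commutes with translations, so we can choose $\zeta_0$ to make $\zeta_{k_0+1}=0$. Set $\zeta_k=0$ for all larger $k$. By induction, $\zeta_k-\zeta_{k+1}\ge A$ for $k\le k_0$.

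For $f$ and the points $Y_k$, the last coordinate of \eqref{eq:v} is $\gamma_{k+1}=L(\tilde\zeta_k-\zeta_{k+1})$. It equals $LA$ for $k\le k_0$, is nonpositive for $k=k_0+1$, and vanishes afterwards. Hence $(LA-\gamma_k)(\zeta_j-\zeta_k)\ge0$ for all $k\ge1$ and $j\ge0$. Define
\[
H_k:=h_k+LA\zeta_k+\frac m2\zeta_k^2,\qquad
a_k(Y):=H_k+\inner{(u_k,\gamma_k+m\zeta_k)}{Y-Y_k},\qquad h:=\max_{1\le k\le K}a_k.
\]
A direct computation gives
\[
H_j-a_k(Y_j)=D_{kj}+(LA-\gamma_k)(\zeta_j-\zeta_k)+\frac m2(\zeta_j-\zeta_k)^2.
\]
This is zero if $Y_j=Y_k$, and we claim that it is positive otherwise. If $k\le k_0$, then $|\zeta_j-\zeta_k|\ge A$ and the last term exceeds $\Gamma$. If $k>k_0$, then either $y_j\ne y_k$ and $D_{kj}>0$, or $D_{kj}=0$ and $\zeta_j\ne\zeta_k$. This proves the claim.

Thus $h(Y_0)\le H_0$. For $k\ge1$ we have $h(Y_k)=H_k$, and the pieces active at $Y_k$ are exactly the $a_l$ with $Y_l=Y_k$. Since $\nabla f(Y_l)+\nabla a_l=(v_l,\gamma_l)$, statements (b) and (c) follow. Statement (a) follows from (c) and the characterization \eqref{eq:incl}.
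\end{proof}

In the first instance, the iterates drift steadily along one direction, and every residual also has a component along a new coordinate.

\begin{proposition}\label{prop:slow}
If $\{\beta_k\}$ is nondecreasing with limit $\beta<1$, then
\[
\liminf_{\hr\to0}\frac{\hr^2\mathcal N(\hr)}\Delta\ge\frac{\Lambda(\beta)}8.
\]
This holds even for instances with $f=-\frac m2\|\cdot\|^2$ and bounded $\dom h$.
\end{proposition}

\begin{proof}
Let $b:=\sqrt{4L\delta/m}$ and $c:=1+\delta b^2$. Let $e_0,\dots,e_K$ be the standard basis of $\R^{K+1}$. Take $f_0=-\frac m2\|\cdot\|^2$, $y_0=0$ and
\[
y_k-y_{k-1}=be_0+\sum_{i=1}^k\beta^{k-i}e_i\quad(k\ge1),\qquad h_k=-cLk+\frac m2\|y_k\|^2\quad(k\ge0).
\]
For this $f_0$, formula \eqref{eq:v} reads $v_k=L(\tx_{k-1}-y_k)$. Therefore
\[
v_k=-L(e_k+\delta be_0)-r_k,\qquad r_1=L\beta be_0,\qquad r_k=L(\beta-\beta_{k-1})d_{k-1}\quad(k\ge2).
\]
The numbers $\|r_k\|$ do not depend on $K$, and they tend to zero because $\|d_k\|\le b+1/\delta$. Also $\inner{r_k}{e_k}=0$ and $\inner{r_k}{e_0}\ge0$, so
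\begin{equation}\label{eq:R}
\|v_k\|\ge R:=L\sqrt{1+\delta^2b^2}\qquad(1\le k\le K).
\end{equation}

We check the hypotheses of Lemma~\ref{lem:real}. Since $\inner{e_0}{y_j-y_k}=b(j-k)$,
\begin{align*}
D_{kj}&=-cL(j-k)-\inner{v_k}{y_j-y_k}+\frac m2\|y_j-y_k\|^2\\
&=L\big[\inner{e_k}{y_j-y_k}-(j-k)\big]+\inner{r_k}{y_j-y_k}+\frac m2\|y_j-y_k\|^2.
\end{align*}
If $j<k$, the bracket equals $k-j-1\ge0$. If $j=k+l$ with $l\ge1$, it equals
\[
-\sum_{i=1}^l(1-\beta^i)\ge-\delta l^2=-\frac m{4L}b^2l^2\ge-\frac m{4L}\|y_j-y_k\|^2.
\]
In both cases
\[
D_{kj}\ge\frac m4\|y_j-y_k\|^2-\|r_k\|\,\|y_j-y_k\|,
\]
and $\|y_j-y_k\|\ge b$ for $j\ne k$. So the hypotheses hold with $\Gamma=\sup_k\|r_k\|^2/m$ and any $k_0\ge1$ such that $\|r_k\|<mb/4$ for $k>k_0$. Neither number depends on $K$.

Take $K>k_0$ and let $h$ be given by the lemma. Replace it by $\max\{h,\frac m2\|\cdot\|^2-cLK-1\}$ plus the indicator function of a large ball. By Lemma~\ref{lem:real}(b), this changes nothing near $Y_1,\dots,Y_K$, and it ensures that
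\[
\phi(Y_0)-\phi_*\le cLK+C,\qquad C:=LA\zeta_0+1,
\]
where $C$ does not depend on $K$. The points $Y_k$ are distinct, so Lemma~\ref{lem:real}(c) and \eqref{eq:R} give $\dist(0,\partial\phi(Y_k))\ge R$ for $1\le k\le K$.

Replacing $\phi$ by $s^2\phi(\cdot/s)$ and $Y_0$ by $sY_0$ preserves the curvature pair. It multiplies iterates and subgradients by $s$, and the gap by $s^2$. Fix $\varepsilon>0$, take $s=(1+\varepsilon)\hr/R$, and let $K$ be the largest integer with $s^2(cLK+C)\le\Delta$. For small $\hr$ we have $K>k_0$, and hence $\mathcal N(\hr)>K$. Letting $\hr\to0$ and then $\varepsilon\to0$, we obtain
\[
\liminf_{\hr\to0}\frac{\hr^2\mathcal N(\hr)}\Delta\ge\frac{R^2}{cL}=L\,\frac{m+4L\delta^3}{m+4L\delta^2}.
\]
The right side is at least $L/2$ if $m\ge4L\delta^2$, and at least $L\delta/2+m/(8\delta^2)$ otherwise. Both quantities are at least $\Lambda(\beta)/8$.
\end{proof}

In the second instance, the iterates run around a regular polygon. The momentum sequence need not be monotone here.

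\begin{proposition}\label{prop:cycle}
Assume that $\liminf_k\beta_k>\beta_*$. There are a function $f$ on $\R^3$ satisfying (A2), a polyhedral convex function $h$ with bounded domain, and an initial point for which the iterates of FISTA have the following properties:
\begin{itemize}
\item[(a)] they are eventually periodic, and $\inf_{k\ge1}\dist(0,\partial\phi(y_k))>0$;
\item[(b)] $\phi(y_{k+1})\le\phi(y_k)$ and $\inner{\tx_k-y_{k+1}}{y_{k+1}-y_k}<0$ for all $k\ge0$;
\item[(c)] the points $y_1,y_2,\dots$ do not change if the initial point, and the gradient used in each step, are perturbed by at most some fixed positive amount.
\end{itemize}
If $\beta_k\to1$, one can take $f=-\frac m2\|\cdot\|^2$.
\end{proposition}

\begin{proof}
Choose $\delta_0\in(0,1-\beta_*)$ and $k_0\ge1$ such that $\beta_k\in I:=[1-\delta_0,1]$ for all $k\ge k_0$. Identify $\R^2$ with $\mathbb C$. For a large integer $N$, let $\theta=2\pi/N$ and $\omega=e^{\mathrm i\theta}$. We prescribe $y_k=\omega^k$ and $h_k=0$. For $k\ge1$, this gives $\tx_k=\omega^{k+1}X(\beta_k)$, where
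\[
X(b):=(1+b)\omega^{-1}-b\omega^{-2}=1-\mathrm i(1-b)\theta+\mathcal O(\theta^2).
\]
Let $Z:=\beta_*e^{-\mathrm i\delta_0\theta/2}$ and $P:=\conv\{Z\omega^j:0\le j<N\}$. For a constant $c\in[0,L)$ to be chosen, let
\[
f_0(y):=\frac c2\dist(y,P)^2-\frac m2\|y\|^2.
\]
The function $f_0$ satisfies (A2) and is invariant under multiplication of its argument by $\omega$.

Call $\xi\in\mathbb C$ \emph{normal} if $\xi\ne0$ and $|\arg\xi|<\theta/2$. Such a $\xi$ is closer in angle to $1$ than to any other power of $\omega$, so $\inner{\xi}{\omega^j-1}<0$ whenever $\omega^j\ne1$. If
\begin{equation}\label{eq:normal}
\xi=r+\mathrm is\theta+\mathcal O(\theta^2)\quad\text{with}\quad|s|<r/2,
\end{equation}
then $\xi$ is normal for all large $N$. We apply this with $(r,s)$ in compact sets and with uniform error terms.

For $b\in I$, the number $X(b)/Z-1$ has the form \eqref{eq:normal} with
\[
r=\frac{1-\beta_*}{\beta_*},\qquad |s|=\frac{|\delta_0/2-(1-b)|}{\beta_*}\le\frac{\delta_0}{2\beta_*}<\frac r2.
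\]
The same is true of $1/Z-1$. Hence, for large $N$, the projections of $X(b)$ and of $1$ onto $P$ both equal $Z$. At each of these points $x$ we then have $\nabla f_0(x)=c(x-Z)-mx$. So, for $k>k_0$ and $b=\beta_{k-1}$,
\begin{equation}\label{eq:uv}
u_k=\omega^kU(b),\quad U(b):=(L-c)X(b)+cZ-M,\qquad v_k=(L-c)\,\omega^k(X(b)-1).
\end{equation}
The number $U(b)$ has the expansion in \eqref{eq:normal} with
\[
r=L-c+c\beta_*-M,\qquad |s|\le(L-c)\delta_0+\frac{c\beta_*\delta_0}2.
\]
At $c=L$, since $M=L\beta_*^2$, this reads $r=L\beta_*(1-\beta_*)$ and $|s|\le L\beta_*\delta_0/2<r/2$. We fix $c<L$ close enough to $L$ to keep $|s|<r/2$. If $\beta_k\to1$, we instead choose $\delta_0<m/(2L)$ at the outset and take $c=0$, so that $|s|\le L\delta_0<m/2=r/2$. Now fix $N$ so large that all the numbers above are normal. Then $D_{kj}=-\inner{U(b)}{\omega^{j-k}-1}>0$ whenever $k>k_0$ and $y_j\ne y_k$.

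These computations hold for any momentum values in $I$ after index $k_0$. Apply Lemma~\ref{lem:real} to the finite momentum sequence consisting of $\beta_0,\dots,\beta_{k_0+1}$, then $N$ copies of $1-\delta_0$, then $N$ copies of $1$. Add to the resulting $h$ the indicator function of a large cube. Since $X$ is affine, Lemma~\ref{lem:real}(c) and \eqref{eq:uv} show that, for every $j$,
\[
\big((L-c)\,\omega^j(X(b)-1),\,0\big)\in\partial\phi(\omega^j,0)\qquad\forall b\in I.
\]
By \eqref{eq:incl}, FISTA with the actual sequence $\{\beta_k\}$ therefore generates $Y_k=(\omega^k,\zeta_k)$ for all $k\ge1$.

For $k>k_0$, the first block of every element of $\partial\phi(Y_k)$ has the form $(L-c)\omega^k(X(b)-1)$ with $b\in I$. It is bounded away from zero, because $X(b)$ lies on the line through $\omega^{-1}$ and $\omega^{-2}$, and this line misses $1$. For $1\le k\le k_0$, the only element of $\partial\phi(Y_k)$ has last coordinate $LA>0$. This proves (a).

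For $k\ge1$ we have $\phi(Y_k)=f_0(1)+LA\zeta_k$, which is nonincreasing. Lemma~\ref{lem:basic} with $u=Y_0$ gives $\phi(Y_1)\le\phi(Y_0)$. In the inner product in (b), the plane contributes $(\beta_k\cos\theta-1)|\omega-1|^2<0$ for $k\ge1$, and $-|\omega-1|^2$ for $k=0$. The last coordinate contributes $A(\zeta_{k+1}-\zeta_k)\le0$. This proves (b).

To obtain (c), add $\varepsilon\|Y-Y_k\|_1$ to each piece $a_k$ in the definition of $h$. Only finitely many strict inequalities are involved. So, for small $\varepsilon>0$, the values $\phi(Y_k)$ with $k\ge1$ are unchanged and each $\partial\phi(Y_k)$ is enlarged by the cube $[-\varepsilon,\varepsilon]^3$. Statements (a) and (b) persist. The inclusion \eqref{eq:incl} now survives any perturbation of the residual of norm at most $\varepsilon$. This covers gradient errors of size $\varepsilon/2$ together with a change of the initial point of size $\varepsilon/(2L)$, since $x\mapsto Mx-\nabla f(x)$ is $L$-Lipschitz.
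\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\{\beta_k\}\subset[0,1]$ be nondecreasing with limit $\beta$, and let $\beta_*$ and $\Lambda$ be as in \eqref{eq:Lambda}.
\begin{itemize}
\item[(a)] If $\beta\le\beta_*$, then
\[
\frac{\Lambda(\beta)}8\le\liminf_{\hr\to0}\frac{\hr^2\mathcal N(\hr)}\Delta\le\limsup_{\hr\to0}\frac{\hr^2\mathcal N(\hr)}\Delta\le40\Lambda(\beta).
\]
\item[(b)] If $\beta>\beta_*$, then $\mathcal N(\hr)=\infty$ for all sufficiently small $\hr$.
\end{itemize}
In particular, the best complexity over all nondecreasing momentum sequences has the order \eqref{eq:third}, and it is attained when $1-\beta=(m/M)^{1/3}$.
\end{theorem}

\begin{proof}
The lower bound in (a) is Proposition~\ref{prop:slow}. If $\Lambda(\beta)=M$, the upper bound follows from Theorem~\ref{thm:upper}(a). Otherwise $m<M\delta^2\le M\delta$, and it follows from Theorem~\ref{thm:upper}(b). For (b), rescale the instance of Proposition~\ref{prop:cycle}, as in the proof of Proposition~\ref{prop:slow}, so that its initial gap is at most $\Delta$. Finally, $\Lambda(\beta)\ge M^{2/3}m^{1/3}$ for every $\beta<1$. The choice $1-\beta=(m/M)^{1/3}$ gives $\Lambda(\beta)\le2M^{2/3}m^{1/3}$, and it satisfies $\beta\le\beta_*$ by Lemma~\ref{lem:energy}(b).
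\end{proof}

The usual safeguards do not detect the cycle. Monotone FISTA \cite{BT09b} rejects a step that increases $\phi$. The rules of \cite{OC15} restart the method when $\phi$ increases, or when the inner product in Proposition~\ref{prop:cycle}(b) is positive. Backtracking \cite{BT09} increases $M$ when $f(y_{k+1})>\ell_f(y_{k+1};\tx_k)+\frac M2\|y_{k+1}-\tx_k\|^2$.

\begin{corollary}\label{cor:restart}
Let $\{\beta_k\}$ be given by \eqref{eq:BT}. For all $0<m\le M$, there is an instance in $\R^4$ with curvature pair $(M,m)$, concave quadratic $f$ and bounded $\dom h$, on which $\phi(y_k)$ decreases strictly, none of these safeguards is ever activated, and $\inf_{k\ge1}\dist(0,\partial\phi(y_k))>0$.
\end{corollary}

\begin{proof}
Let $\chi_{-1}=\chi_0=0$ and $\chi_{k+1}=\chi_k+\beta_k(\chi_k-\chi_{k-1})-2^{-k}$. This sequence decreases strictly. It is bounded, because $t_k=1+\beta_kt_{k+1}$ implies
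\[
\sum_{k\ge0}(\chi_k-\chi_{k+1})=\sum_{j\ge0}2^{-j}\left(1+\beta_{j+1}+\beta_{j+1}\beta_{j+2}+\cdots\right)\le\sum_{j\ge0}2^{-j}t_{j+1}<\infty.
\]
Let $\psi$ be continuous on $[\lim_k\chi_k,0]$, with slope $M2^{-k}$ on $[\chi_{k+1},\chi_k]$, and let $\psi=+\infty$ elsewhere. Then $\psi$ is closed and convex, and $M2^{-k}\in\partial\psi(\chi_{k+1})$.

Take the quadratic instance of Proposition~\ref{prop:cycle}, introduce a fourth variable $\chi$, and add $\psi(\chi)$ to $h$. By \eqref{eq:incl}, the new coordinate of the $k$th iterate is $\chi_k$. It makes $\phi$ decrease strictly, and it contributes $2^{-k}(\chi_{k+1}-\chi_k)<0$ to the inner product in Proposition~\ref{prop:cycle}(b). Backtracking never occurs, since $f$ is concave.
\end{proof}

The nonsmooth term is not the cause of these phenomena. When $f=-\frac m2\|\cdot\|^2$, step \eqref{eq:step} is a gradient step with stepsize $1/L$ on
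\[
F(x):=\min_u\left\{\phi(u)+\frac L2\|u-x\|^2\right\},
\]
and $\nabla F(\tx_k)=v_{k+1}$. The function $F$ has curvature pair $(L,Lm/M)$, whose ratio is again $M/m$, and its initial gap is no larger than that of $\phi$. Hence Proposition~\ref{prop:slow}, and the failure for $\beta_k\to1$, also hold for Nesterov's method on smooth unconstrained problems, with gradients measured at the points $\tx_k$.

\section{A stochastic variant of FISTA}\label{sec:stoch}

This section shows that FISTA is optimal for a weaker stationarity measure, and that this remains true with noisy gradients. For $y\in\R^n$, define
\[
p(y):=\argmin_u\{\phi(u)+m\|u-y\|^2\},\qquad G(y):=2m(y-p(y)).
\]
The vector $G(y)$ is the gradient of the Moreau envelope of $\phi$ with parameter $1/(2m)$, and $G(y)\in\partial\phi(p(y))$. So if $\|G(y)\|\le\hr$, then $y$ lies within $\hr/(2m)$ of the point $p(y)$, and $(p(y),G(y))$ is a $\hr$-approximate solution.

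We run FISTA without the stopping test and with the constant momentum
\begin{equation}\label{eq:sqrt}
\beta_k=\beta=1-\delta,\qquad\delta=\sqrt{m/M}.
\end{equation}
In \eqref{eq:step}, we replace $\nabla f(\tx_k)$ by $\nabla f(\tx_k)+\xi_k$. Conditionally on $\xi_0,\dots,\xi_{k-1}$, the error $\xi_k$ has mean zero and $\E\|\xi_k\|^2\le\sigma^2$. The case $\sigma=0$ is FISTA itself. We keep the definition \eqref{eq:v} of $v_{k+1}$.

\begin{lemma}\label{lem:noise}
Let $K\ge1$ and $\tilde\Delta:=\Delta+K\sigma^2/M$. Then:
\begin{itemize}
\item[(a)] for every realization and every $p\in\dom h$, inequality \eqref{eq:key} holds with the additional term $\delta\inner{\xi_k}{p-y_{k+1}}-\beta\inner{\xi_k}{d_{k+1}}$ on its right side;
\item[(b)] $-\E\inner{\xi_k}{d_{k+1}}\le\sigma^2/M$ for every $k\ge0$;
\item[(c)] $\tilde S:=\sum_{k=0}^K\E\|d_k\|^2\le2\tilde\Delta/(M\delta)$.
\end{itemize}
\end{lemma}

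\begin{proof}
The objective in \eqref{eq:step} now contains the linear term $\inner{\xi_k}{u}$. This adds $\inner{\xi_k}{u-y_{k+1}}$ to the right side of Lemma~\ref{lem:basic}. Combining $u=y_k$ and $u=p$ as before gives (a).

Let $\bar y_{k+1}$ be the point that \eqref{eq:step} would produce with $\xi_k=0$. The resolvent of $h$ is nonexpansive, so $\|y_{k+1}-\bar y_{k+1}\|\le\|\xi_k\|/M$. By induction, all iterates are square integrable. The vector $\bar y_{k+1}-y_k$ is determined by $\xi_0,\dots,\xi_{k-1}$, and (b) follows.

Inequality \eqref{eq:energy} gains the term $-\inner{\xi_k}{d_{k+1}}$. Since $m\le M\delta$, we have $M-L\beta^2\ge M\delta$. Hence
\[
\E E_{k+1}\le\E E_k-\frac{M\delta}2\E\|d_k\|^2+\frac{\sigma^2}M.
\]
Summing over $k<K$ and using $E_K\ge\phi_*+\frac{M\delta}2\|d_K\|^2$ proves (c).
\end{proof}

The main result of this section follows by taking $p(y_T)$ as the reference point.

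\begin{theorem}\label{thm:stoch}
With the momentum \eqref{eq:sqrt}, for every $K\ge1$,
\begin{equation}\label{eq:moreau}
\frac1K\sum_{T=1}^K\E\|G(y_T)\|^2\le300\left(\frac{\sqrt{Mm}\,\Delta}K+\sqrt{\frac mM}\,\sigma^2\right).
\end{equation}
In particular, let $(M_0,m)$ be a curvature pair of $f$ and run the method with $M=\max\{M_0,K\sigma^2/\Delta\}$. Then an iterate $\hat y$ chosen uniformly from $y_1,\dots,y_K$ satisfies
\[
\E\|G(\hat y)\|^2\le300\left(\frac{\sqrt{M_0m}\,\Delta}K+2\sigma\sqrt{\frac{m\Delta}K}\right).
\]
\end{theorem}

\begin{proof}
Let $\eta_0=0$ and $\eta_{k+1}=\beta\eta_k+\xi_k$. The errors are uncorrelated, so $\E\|\eta_k\|^2\le\sigma^2/\delta$. For every $p$,
\begin{equation}\label{eq:parts}
\inner{\xi_k}{p-y_{k+1}}=\inner{\eta_{k+1}}{p-y_{k+1}}-\beta\inner{\eta_k}{p-y_k}+\beta\inner{\eta_k}{d_{k+1}}.
\end{equation}

Fix $T\ge1$, and put $p=p(y_T)$ and $r_T=\|p-y_T\|$. This point depends on the errors, which is allowed because Lemma~\ref{lem:noise}(a) holds for every realization. Unroll that recursion from $0$ to $T$ and drop the residuals. Use \eqref{eq:parts}, $\Psi_0(p)\le\Delta$ and $\|p-\tx_k\|^2\le2r_T^2+2\|y_T-\tx_k\|^2$. We obtain
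\[
\Psi_T(p)\le\beta^T\Delta+mr_T^2+\delta r_T\|\eta_T\|+W_T,
\]
where
\[
W_T:=\sum_{k<T}\beta^{T-1-k}\left[\frac{M\delta}2\|d_{k+1}\|^2+\frac m2\|d_k\|^2+m\delta\|y_T-\tx_k\|^2+\beta\inner{\delta\eta_k-\xi_k}{d_{k+1}}\right].
\]
The function $\phi+m\|\cdot-y_T\|^2$ is $m$-strongly convex and is minimized at $p$. So $\phi(y_T)-\phi(p)\ge\frac32mr_T^2$, and hence $\Psi_T(p)\ge\frac32mr_T^2-M\delta r_T\|d_T\|$. Since $m=M\delta^2$,
\[
\delta r_T\left(M\|d_T\|+\|\eta_T\|\right)\le\frac m4r_T^2+2M\|d_T\|^2+\frac2M\|\eta_T\|^2.
\]
Combining these inequalities gives
\begin{equation}\label{eq:rT}
\frac m4r_T^2\le\beta^T\Delta+2M\|d_T\|^2+\frac2M\|\eta_T\|^2+W_T.
\end{equation}

By Young's inequality and Lemma~\ref{lem:noise}(b),
\[
\E\,\beta\inner{\delta\eta_k-\xi_k}{d_{k+1}}\le\frac{M\delta}2\E\|d_{k+1}\|^2+\frac{3\sigma^2}{2M}.
\]
The argument that gave \eqref{eq:l2} also gives $\sum_{T\le K}\sum_{k<T}\pi_{T-1-k}\,\E\|y_T-\tx_k\|^2\le4\tilde S/\delta^2$. Therefore
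\[
\sum_{T=1}^K\E W_T\le\left(M+\frac m{2\delta}+\frac{4m}{\delta^2}\right)\tilde S+\frac{3K\sigma^2}{2M\delta}\le\frac{11}2M\tilde S+\frac{3K\sigma^2}{2M\delta}.
\]
Take expectations in \eqref{eq:rT}, sum over $T$, and apply Lemma~\ref{lem:noise}(c). This yields
\[
\frac m4\sum_{T=1}^K\E r_T^2\le\frac\Delta\delta+\frac{15}2M\tilde S+\frac{7K\sigma^2}{2M\delta}\le\frac{37}2\cdot\frac{\tilde\Delta}\delta.
\]
Since $\|G(y_T)\|^2=4m^2r_T^2$ and $m/\delta=\sqrt{Mm}$, inequality \eqref{eq:moreau} follows. The last claim follows from $\sqrt M\le\sqrt{M_0}+\sigma\sqrt{K/\Delta}$ and $M\ge K\sigma^2/\Delta$.
\end{proof}

Theorem~\ref{thm:stoch} gives the complexity \eqref{eq:stoch}, and both of its main terms are unavoidable for small $\hr$. First, suppose that $\sigma=0$ and $\|G(y)\|\le\hr/2$. An accelerated method applied once to the strongly convex problem defining $p(y)$ then finds a $\hr$-approximate solution in $\mathcal O(\sqrt{M/m}\,\log(2M/m))$ further iterations. So the $\Omega(\sqrt{Mm}\,\Delta/\hr^2)$ bound of \cite{ZG} for linear-span methods applies to this measure too. Second, if $h=0$ and $\nabla f$ is $m$-Lipschitz, then $\|\nabla f(y)\|\le\frac32\|G(y)\|$. So the $\Omega(m\Delta\sigma^2/\hr^4)$ bound of \cite{ACD} for stochastic first-order methods applies as well.

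Note that the momentum \eqref{eq:sqrt} has $\Lambda(\beta)=M$. It is optimal for approaching an approximate solution, yet by Theorem~\ref{thm:main} it gives no acceleration for the residual at the iterates themselves.

\section{Concluding remarks}\label{sec:concl}

For nondecreasing momentum sequences and stepsize $1/M$, the limit of the momentum determines the worst-case behavior of FISTA on the SNCO problem. Some modification of the original method, such as those in \cite{GL16,LL15,LMS}, is necessary. Capping the momentum is enough, and it already yields acceleration.

Several questions remain. The lower bound in Theorem~\ref{thm:main}(a) is asymptotic in $\hr$, and its instances have dimension growing with the number of iterations. We do not know whether the exponent $1/3$ improves in fixed dimension. The momentum choices that achieve acceleration require an upper bound on $m$, and we have not analyzed rules that estimate it during the run. Finally, we have not treated stepsizes between $1/M$ and $2/M$.

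\end{document}
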